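\documentclass[pra,twocolumn,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\ensuremath{\left|#1\right\rangle}}
\newcommand{\bra}[1]{\ensuremath{\left\langle#1\right|}}
\newcommand{\ps}{\ensuremath{\,\mathrm{s}^{-1}}}

\begin{document}

\title{Spin-preserving fluorescence imaging of potassium-40\\ in a quantum-gas microscope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The laser cooling that pins alkali atoms in a quantum-gas microscope also erases their spin, which must therefore be converted into loss or position before an image is taken. Here we show theoretically that two spin components of fermionic potassium-40 can be cooled together, and imaged separately, on their original lattice sites. The spin is stored in the sign of the magnetic quantum number. Two frequency combs of opposite circular polarisation pump the atoms towards opposite ends of the Zeeman ladder, and so undo spin-changing scattering as it occurs. In a weak-excitation model containing all 36 levels of the $D_1$ line, polarisation errors and a varying lattice light shift, we prove that the sign changes with probability below $2\times10^{-8}$ per emitted photon plus $5\times10^{-7}$ per second. For two images with 1000 detected photons per bright atom this is less than $3\times10^{-4}$, compared with several per cent measured in a recent spin-resolving strontium microscope.
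\end{abstract}

\maketitle

Quantum-gas microscopes record the positions of all atoms in an optical lattice in one shot~\cite{Bakr,Sherson}. They were extended to fermions in 2015~\cite{Haller,Cheuk,Parsons}. Haller \emph{et al.}~\cite{Haller} used electromagnetically-induced-transparency (EIT) cooling to collect 1000 photons from each $^{40}$K atom in 1.5\,s. The atom emits about $1.2\times10^4$ photons in that time, and any of them can change its magnetic quantum number. Such an image shows the parity of each site occupation, but not the spin.

Since the Fermi-Hubbard model is largely about the interplay of spin and charge, several ways around this limitation have been developed. One component can be removed before imaging~\cite{Parsons16,Cheuk16}, after which it looks like a hole. The components can be pulled into different wells or layers~\cite{Boll,Koepsell,Hartke}, which gives complete occupation numbers but requires additional potentials and transport. Spin-selective fluorescence without cooling has been demonstrated for $^6$Li~\cite{Bergschneider,Hammel}, in short exposures during which the atoms heat up. Spin-selective fluorescence \emph{with} cooling has relied on narrow lines, in Yb and Cs tweezer arrays~\cite{Huie,Scott} and recently in a $^{87}$Sr microscope~\cite{GasFerrer}. In that microscope, with about 400 detected photons per image, depolarisation during imaging led to repeated detections amounting to $4.2(4)\,\%$ of the atom number.

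These fluorescence methods all use a nearly closed transition, so that a single unwanted scattering event spoils the spin. Raman and EIT cooling of alkali atoms are far from closed, because spin-changing spontaneous emission is how they remove entropy.

In this work we allow such events and correct them. We exploit the nuclear spin $I=4$ of $^{40}$K to place the two components nine units of angular momentum apart, and make the optical pumping bistable. Separating two states by many levels is known to improve the readout of superconducting qubits~\cite{Hann,Elder}. Closest to our approach is the dark spin-cat of Kruckenhauser \emph{et al.}~\cite{Kruckenhauser}, in which spontaneous emission on an $F\to F-1$ transition stabilises two opposite stretched states. There the protected states are dark. Here they must emit $10^4$ photons, and we obtain the necessary restoring bias from Zeeman-resolved pumping. The cooling cycle of each component is that of Cheuk \emph{et al.}~\cite{Cheuk}. Spin-preserving cooling has also been proposed for alkaline-earth-like atoms, by decoupling the nucleus~\cite{Reichenbach}. To our knowledge, no such imaging scheme has been given for an alkali fermion. Our results are analytical, and we report no experiment or simulation.

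We consider the lattice and objective of Ref.~\cite{Haller}, with trap frequency $\omega=2\pi\times300$\,kHz and collection efficiency $8.6\,\%$, and add a magnetic field of 460\,G. Let $M=m_J+m_I$. The $4S_{1/2}$ state has two stretched levels $s_\pm$ with $M=\pm9/2$, and an upper and a lower level, $U_M$ and $L_M$, for each $|M|\le7/2$. The usual Hubbard spin states are $s_-$ and $L_{-7/2}$. After the lattice has been frozen, an adiabatic radio-frequency sweep from 76 to 435\,MHz carries $L_{-7/2}$ to $s_+$ and leaves $s_-$ unchanged. Three sets of fields are then applied.

The first is a pair of $D_1$ beams along the magnetic field, with four tones each (Table~\ref{tab:tones}). The $\sigma^+$ comb addresses the levels $U_M$ with $M>0$, and the $\sigma^-$ comb those with $M<0$. Scattering a $\sigma^+$ photon never lowers $M$, and scattering a $\sigma^-$ photon never raises it. Each comb therefore pushes its own half of the ladder outwards. It pushes the other half inwards, but only off resonance.

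The second is a set of eight phase-randomised microwave tones. They exchange $U_M$ and $L_M$ at a rate $\mu=5\times10^4\ps$, which returns atoms in $L_M$ to the pumping cycle without changing $M$.

The third couples $s_\pm$ to $U_{\pm7/2}$, at 427.5 and 2501\,MHz respectively. Far-detuned Raman beams drive the red motional sidebands of both transitions, and so cool both components. A radio-frequency or microwave field drives the carrier of one transition, and makes that component bright. Two successive exposures give one image of each component.

\begin{table}[t]
\caption{{\bf Pumping tones.} Frequencies $\nu$ are measured from the centroid of the $D_1$ line at the centre of the light-shift window. The strength is $K=\Gamma(\Omega/2\pi)^2/4$, where $\Gamma=2\pi\times6.0$\,MHz and $\Omega$ is the Rabi frequency of the bare electronic transition. The tones for $M=\pm7/2$ are red detuned by about 30\,MHz to limit heating in the anti-trapped excited state~\cite{Cheuk}. The values of $\Omega/2\pi$ range from 1.0 to 4.4\,MHz.\label{tab:tones}}
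\begin{ruledtabular}
\begin{tabular}{lrrrr}
$|M|$ addressed & $7/2$ & $5/2$ & $3/2$ & $1/2$\\ \hline
$\sigma^+$: $\nu$ (MHz) & $-386$ & $-509$ & $-622$ & $-719$\\
$\sigma^+$: $K$ ($10^7\,$MHz$^2$/s) & 18 & 4 & 4 & 4\\
$\sigma^-$: $\nu$ (MHz) & $-1598$ & $-1477$ & $-1379$ & $-1274$\\
$\sigma^-$: $K$ ($10^7\,$MHz$^2$/s) & 6 & 1 & 1 & 1
\end{tabular}
\end{ruledtabular}
\end{table}

We describe an atom by the weak-excitation master equation (Appendix), with three imperfections. The lattice may shift the optical lines by any amount within a window of $\pm10$\,MHz, with arbitrary dependence on site, time and atomic motion. Each comb may contain a fraction $\epsilon=10^{-4}$ of each unwanted polarisation. Spontaneous scattering of the Raman beams may change $M$ by one unit at up to $10\ps$ in each direction.

Our main result is the following bound. \emph{In this model, let an atom start in $s_+$ or $s_-$ and emit on average $N$ photons in a time $T$. Whatever the carrier and sideband drives, the probability that $M$ changes sign at any moment satisfies}
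\begin{equation}
P_{\rm flip}\le 2\times10^{-8}\,N+5\times10^{-7}\,T/\mathrm{s}.
\label{eq:main}
\end{equation}
The proof (Appendix) uses neither the Lamb-Dicke approximation nor a steady state.

The origin of the small coefficient is simple. Our bound on leakage from the cooling cycle is a modest $3\times10^{-3}$ per photon. To change sign, however, the atom must travel from $|M|=7/2$ across four units of $M$, and at every stop it is much more likely to be sent back. Suppose that inward steps of one and two units have probabilities of at most $\alpha$ and $\beta$, counted per photon in the cooling cycle and per stop outside it. For any integer nuclear spin, the coefficient $p$ of $N$ then obeys
\begin{equation}
p\le\tfrac12\lambda^{I},\qquad \lambda=2\bigl(\alpha+\sqrt\beta\bigr),
\label{eq:scaling}
\end{equation}
provided that $\lambda\le1/2$. An error that is of first order on a cycling transition is thus of fourth order in $\lambda$ for $^{40}$K. Equation~(\ref{eq:main}) follows from the same argument with separate probabilities for each stop.

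To check that the atoms are also bright and cold, we solve the stationary rate equations of the cooling cycle in the Lamb-Dicke regime (Appendix). We take the fluorescence rate of Ref.~\cite{Haller}, $8\times10^3\ps$, and a sideband rate of $2\times10^3\ps$ per quantum, close to the horizontal cooling rate measured there. At the centre of the light-shift window, the mean number of vibrational quanta, summed over three axes, is 1.2 for $M>0$ and 1.0 for $M<0$. The corresponding sum measured under EIT cooling was 3.4~\cite{Haller}. An atom of the undriven component emits about $300$ photons per second. An exposure of 1.5\,s therefore yields about 1000 counts from a bright atom and 40 from a dim one, where empty sites gave up to 200 counts in Ref.~\cite{Haller}.

For the two exposures together, $N\approx1.25\times10^4$ and $T=3$\,s, so that
\begin{equation}
P_{\rm flip}<3\times10^{-4}.
\end{equation}
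At 400 detected photons the bound is $1\times10^{-4}$, some 400 times below the depolarisation figure of Ref.~\cite{GasFerrer}. It is also well below the error of $0.4(1)\,\%$ in each of the three transport steps of the bilayer readout of Ref.~\cite{Koepsell}. These comparisons set a calculated bound against measured values, and they concern only the cost of spin resolution.

Several errors lie outside Eq.~(\ref{eq:main}). It does not bound hopping, loss, reconstruction errors or imperfections of the initial sweep. It does not cover atoms that leave the light-shift window. The shift varied by less than 20\,MHz over the central $70\times70$ sites in Ref.~\cite{Haller}, and motion adds about 1\,MHz per vibrational quantum, so the usable region will be somewhat smaller. Doubly occupied sites are still emptied by collisions, and in this respect bilayer methods remain more complete. An implementation needs a field stable to about 10\,mG and microwave Rabi frequencies of order $2\pi\times50$\,kHz.

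The scheme would distinguish both spin components from holes in a single lattice plane of any geometry, with no superlattice or field gradient. It also leaves the atoms cold, on their sites and in the measured spin state. The measurement can therefore be repeated, or used to select spin patterns as initial states for further experiments.

\section*{Appendix}

\subsection*{Level structure at 460\,G}

Energies are given as frequencies in MHz, and primes refer to $4P_{1/2}$. The ground-state Hamiltonian is $A\,\mathbf I\cdot\mathbf J+ZJ_z$, with $A=-285.73$ and $Z=1289.1$. For the excited state, $A'=-34.52$ and $Z'=428.7$~\cite{Arimondo,Falke}. We omit the nuclear Zeeman term, which shifts no optical line by more than 0.2\,MHz.

For $|M|\le7/2$ the Hamiltonian is a $2\times2$ matrix in the electron-spin basis $\ket{\uparrow},\ket{\downarrow}$. Its eigenvalues are $-A/4\pm S_M/2$, where
\begin{align}
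S_M^2&=(Z+AM)^2+A^2\left(\tfrac{81}{4}-M^2\right),\\
w_M&=\tfrac12\left[1-(Z+AM)/S_M\right].
\end{align}
Here $w_M$ is the weight of $\ket{\downarrow}$ in $U_M$, and of $\ket{\uparrow}$ in $L_M$. The stretched levels lie at $2A\pm Z/2$. The same formulas hold with primes. Table~\ref{tab:levels} lists the results.

\begin{table}[b]
\caption{{\bf Levels and lines} (MHz). The lower levels are $L_M=142.9-U_M$ and $L'_M=17.3-U'_M$. The stretched levels are $s_+=73.1$, $s_-=-1216.0$, $s'_+=145.3$ and $s'_-=-283.4$. The lines are $\nu^+_M=U'_{M+1}-U_M$ and $\nu^-_M=L'_{M-1}-U_M$, with $U'_{9/2}\equiv s'_+$ and $L'_{-9/2}\equiv s'_-$.\label{tab:levels}}
\begin{ruledtabular}
\begin{tabular}{rrrrrrr}
$M$ & $U_M$ & $w_M$ & $U'_M$ & $w'_M$ & $\nu^+_M$ & $\nu^-_M$\\ \hline
$7/2$ & 500.6 & 0.332 & 170.1 & 0.023 & $-355.3$ & $-674.9$\\
$5/2$ & 678.3 & 0.263 & 191.6 & 0.032 & $-508.2$ & $-871.9$\\
$3/2$ & 814.7 & 0.211 & 210.8 & 0.034 & $-623.1$ & $-1025.8$\\
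$1/2$ & 929.7 & 0.166 & 228.4 & 0.032 & $-718.9$ & $-1157.0$\\
$-1/2$ & 1031.0 & 0.127 & 244.6 & 0.028 & $-802.6$ & $-1273.5$\\
$-3/2$ & 1122.6 & 0.092 & 259.8 & 0.022 & $-878.0$ & $-1379.4$\\
$-5/2$ & 1206.9 & 0.059 & 274.1 & 0.015 & $-947.1$ & $-1477.3$\\
$-7/2$ & 1285.2 & 0.029 & 287.7 & 0.008 & $-1011.1$ & $-1568.6$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection*{Master equation and scattering rates}

We eliminate the excited state to lowest order in intensity~\cite{Reiter}; its population is at most about $3\,\%$. We also make the secular approximation, so that the rates of different tones and polarisations add. The tones are chosen so that no difference of two tone frequencies lies within 1\,MHz of a ground-state splitting with $|\Delta M|\le2$.

The model then consists of the following processes:
\begin{enumerate}
\item optical jumps between ground levels, with the rates derived below;
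\item exchange between $U_M$ and $L_M$ at rate $\mu$ in both directions;
\item Raman-beam scattering with $\Delta M=\pm1$ at up to $10\ps$ each, a value appropriate to detunings comparable to the fine-structure splitting~\cite{Ozeri}, with the $M$-conserving part counted in $\mu$;
\item arbitrary dynamics, coherent or not, of the motion and within each pair $\{s_\pm,U_{\pm7/2}\}$.
\end{enumerate}
The linearly polarised lattice shifts all $D_1$ lines equally. Collisions and reabsorption of fluorescence are neglected.

Absorption is described by the operators $X_+=\ket{\uparrow'}\bra{\downarrow}$, $X_-=\ket{\downarrow'}\bra{\uparrow}$ and $X_0=(\ket{\uparrow'}\bra{\uparrow}-\ket{\downarrow'}\bra{\downarrow})/\sqrt2$, which leave $m_I$ unchanged. Emission is described by $\sqrt{2\Gamma/3}\,X_q^\dagger$. For a ground level $\ket{\ell}$ of energy $E$, a tone of polarisation $q$ and a light shift $u\in[-10,10]$, put
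\begin{equation}
\ket{\chi}=(E+\nu+u-H'+3i)^{-1}X_q\ket{\ell},
\end{equation}
where $H'$ is the excited-state Hamiltonian. Scattering into polarisation $q'$ changes $M$ by $q-q'$ and has the rate $\frac23K\|X_{q'}^\dagger\chi\|^2$. Because $X_0X_0^\dagger=1/2$, exactly one third of the emitted photons are $\pi$ polarised. Hence \emph{every optical jump changes $M$ with probability at least $1/3$}.

For $\sigma^+$ light, let $W$ be the weight of $\ket{\downarrow}$ in $\ket{\ell}$, and let $\Delta_1$ and $\Delta_2$ be the detunings from $U'_{M+1}$ and $L'_{M+1}$. For $\sigma^-$ light, use the weight of $\ket{\uparrow}$ and the detunings from $L'_{M-1}$ and $U'_{M-1}$, in that order. Write $D_j=\Delta_j^2+9$ and $M'=M\pm1$. Inverting the $2\times2$ block of $H'$ gives the rates for changing $M$ by one and by two units,
\begin{align}
k_1&=\frac{KW}{3}\left(\frac{1-w'_{M'}}{D_1}+\frac{w'_{M'}}{D_2}\right),\label{eq:k1}\\
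k_2&=\frac{2KW}{3}\,\frac{v^2}{D_1D_2},\quad v^2=\frac{A'^2}{4}\left(\frac{81}{4}-M'^2\right).\label{eq:k2}
\end{align}
The total scattering rate is $3k_1$. For $|M'|=9/2$ we have $w'=v=0$.

For $\pi$ light, $\|X_0\ell\|^2=1/2$ and $M$ changes by at most one unit. The rate in either direction is at most
\begin{equation}
k_\pi=\frac{K}{3\min(D_1,D_2)},\label{eq:kpi}
\end{equation}
with the detunings now measured from $U'_M$ and $L'_M$. For an unwanted polarisation, $K$ is replaced by $\epsilon K$.

\subsection*{Inward and outward rates}

We call a step inward if it lowers $M$ for $M>0$, or raises it for $M<0$. Let $a_\ell$ and $b_\ell$ be upper bounds on the rates of inward steps of one and two units from level $\ell$. Let $r$ be a lower bound on the outward rate from $U_M$, and $\gamma$ a lower bound on the total scattering rate of $U_{\pm7/2}$.

Table~\ref{tab:rates} follows from Eqs.~(\ref{eq:k1})--(\ref{eq:kpi}). For $a$ and $b$ we sum over all tones and polarisations, take the least favourable $u$ separately in every term, add $10\ps$ to $a$, and round up. For $r$ and $\gamma$ we keep only the tone addressed to that level, take the least favourable $u$, and round down. The bounds thus hold however $u$ varies.

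\begin{table*}[t]
\caption{{\bf Bounds on the rates and on the step probabilities.} Rates are in s$^{-1}$. The columns ``comb'' and ``impurity'' bound the contributions to $a_U$ and $b_U$ from the opposite comb and from the unwanted polarisations, to the digits shown. Entries marked $*$ are $\gamma$ instead of $r$. For the stretched levels, $b_s=0.1\ps$. The probabilities $\alpha_d$ and $\beta_d$ are defined in Eqs.~(\ref{eq:alpha}) and (\ref{eq:alpha1}).\label{tab:rates}}
\begin{ruledtabular}
\begin{tabular}{rcrrrrrrrrrrr}
$M$ & $d$ & $r/10^4$ & comb & impurity & $a_U$ & comb & impurity & $b_U$ & $a_L$ & $b_L$ & $10^3\alpha_d$ & $10^5\beta_d$\\ \hline
$7/2$ & 1 & $3.5^*$ & 31 & 8.4 & 50 & 0.20 & 0.19 & 0.40 & 15 & 0.02 & 2.2 & 1.3\\
$5/2$ & 2 & 2.6 & 62 & 11 & 85 & 0.72 & 0.13 & 0.90 & 15 & 0.02 & 4.8 & 3.7\\
$3/2$ & 3 & 2.0 & 132 & 20 & 165 & 2.45 & 0.13 & 2.7 & 15 & 0.02 & 9.9 & 14\\
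$1/2$ & 4 & 1.8 & 423 & 23 & 465 & 12.1 & 0.14 & 13 & 15 & 0.02 & 28 & 73\\ \hline
$-7/2$ & 1 & $3.7^*$ & 14 & 2.1 & 27 & 0.13 & $<0.01$ & 0.14 & 41 & 0.16 & 2.7 & 1.2\\
$-5/2$ & 2 & 2.6 & 40 & 17 & 70 & 0.64 & $<0.01$ & 0.70 & 44 & 0.25 & 7.1 & 5.2\\
$-3/2$ & 3 & 2.5 & 108 & 14 & 135 & 2.64 & $<0.01$ & 2.8 & 47 & 0.34 & 10.1 & 15\\
$-1/2$ & 4 & 2.3 & 444 & 8.8 & 465 & 17.6 & $<0.01$ & 18 & 51 & 0.43 & 26 & 83
\end{tabular}
\end{ruledtabular}
\end{table*}

As an example, consider $U_{-5/2}$. The four $\sigma^+$ tones have $\Delta_1\ge551$, 428, 315 and 218, with $\Delta_2=\Delta_1+502$, $W=0.059$ and $v^2=5362$. Thus $\sum K/D_1\le2.06\times10^3\ps$, which gives $\sum k_1<41\ps$, while $\sum k_2<0.64\ps$. The unwanted polarisations add about $17\ps$ to $a_U$. Nearly all of this comes from the $\pi$ part of the tone at $-1477$, which can approach the line $U_{-5/2}\to L'_{-5/2}$ to within 3.3\,MHz. With the Raman beams, the total is below $70\ps$. The same tone stays within 10.3\,MHz of its intended line, so the outward rate is at least $10^7\times0.941\times0.992/(3\times115.1)>2.6\times10^4\ps$.

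The levels $L_M$ and $s_\pm$ are detuned by more than 1\,GHz from the opposite comb. For them we simply place the whole strength of that comb at its nearest tone.

\subsection*{Bound on the spin-flip probability}

Let $\sigma=\pm1$ be the initial sign of $M$, and define the depth $d=9/2-\sigma M$. The cooling cycle occupies $d\le1$, and a flip means reaching $d\ge5$. We unravel the master equation into quantum jumps. For $d\ge2$ the atom is then in a definite internal level. Its jump rates, conditioned on any history, obey the bounds of Table~\ref{tab:rates}.

\emph{One stop.} Consider a stay at depth $d\in\{2,3,4\}$, which lasts until $M$ next changes. Let $T_U$ and $T_L$ be the expected times spent in $U_M$ and $L_M$. A stay contains at most one outward step, so $rT_U\le1$.

Optical jumps that conserve $M$ are at most twice as frequent as those that change it. Their expected number during the stay is therefore at most two. The level $L_M$ can be entered on arrival, by a microwave jump, or by one of these optical jumps, and it cannot be left more often than it is entered. Hence $\mu T_L\le1+\mu T_U+2$.

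The probabilities that the stay ends with an inward step of one or two units are consequently at most
\begin{equation}
\begin{split}
\alpha_d&=\frac{a_U}{r}+a_L\left(\frac1r+\frac3\mu\right),\\
\beta_d&=\frac{b_U}{r}+b_L\left(\frac1r+\frac3\mu\right).
\end{split}
\label{eq:alpha}
\end{equation}

\emph{One excursion.} For $d=2,3,4$, let $q_d$ be the probability of flipping before returning to the cooling cycle, with the supremum taken over all histories, motional states and starting levels of depth between 2 and $d$. Set $q_1=0$ and $q_5=q_6=1$. An atom starting at depth $d$ next moves inwards by one unit, inwards by two units, or to a depth of at most $d-1$. Therefore
\begin{equation}
q_d\le\alpha_dq_{d+1}+\beta_dq_{d+2}+q_{d-1}.
\label{eq:rec}
\end{equation}
The last term also covers atoms that start at a smaller depth.

Suppose that positive numbers $Q_2,Q_3,Q_4$, with $Q_1=0$ and $Q_5=Q_6=1$, satisfy
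\begin{equation}
Q_d\ge\alpha_dQ_{d+1}+\beta_dQ_{d+2}+Q_{d-1}.
\label{eq:super}
\end{equation}
Then $q_d\le Q_d$. To see this, assume that $\rho=\max_d q_d/Q_d>1$, and take the largest $d$ attaining the maximum. We have $q_{d+1}<\rho Q_{d+1}$ and $\alpha_d>0$. Equations~(\ref{eq:rec}) and (\ref{eq:super}) then give $q_d<\rho Q_d$, a contradiction.

Using the larger entry of Table~\ref{tab:rates} at each depth, we may choose
\begin{equation}
Q_2=4.9\times10^{-6},\quad Q_3=4.6\times10^{-4},\quad Q_4=0.030.
\end{equation}
Indeed, the right-hand sides of Eq.~(\ref{eq:super}) are then below $4.83\times10^{-6}$, $4.58\times10^{-4}$ and $0.0293$.

\emph{The whole exposure.} Let $\tau_s$, $\tau_U$ and $\tau_L$ be the time-integrated populations of the three levels of the cooling cycle, up to time $T$ or the first flip. Clearly $\tau_s\le T$. Since $U_{\pm7/2}$ emits at a rate of at least $\gamma$, we have $\tau_U\le N/\gamma$. The level $L_{\pm7/2}$ is initially empty, and is entered only by a microwave jump or with the emission of a photon. Thus $\mu\tau_L\le\mu\tau_U+N$.

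A flip requires an excursion that fails to return. Its probability is at most the expected number of such excursions,
\begin{align}
P_{\rm flip}&\le\sum_{\ell=U,L}\tau_\ell\,(a_\ell Q_2+b_\ell Q_3)+\tau_sb_sQ_2\nonumber\\
&\le(\alpha_1Q_2+\beta_1Q_3)\,N+b_sQ_2\,T,
\end{align}
where
\begin{equation}
\begin{split}
\alpha_1&=\frac{a_U}{\gamma}+a_L\left(\frac1\gamma+\frac1\mu\right),\\
\beta_1&=\frac{b_U}{\gamma}+b_L\left(\frac1\gamma+\frac1\mu\right).
\end{split}
\label{eq:alpha1}
\end{equation}
With $\alpha_1\le2.7\times10^{-3}$ and $\beta_1\le1.3\times10^{-5}$, the coefficient of $N$ is $p<1.93\times10^{-8}$. The coefficient of $T$ is $4.9\times10^{-7}\ps$. This proves Eq.~(\ref{eq:main}).

For a general integer $I$, a flip means reaching $d\ge I+1$. Assume $\alpha_d\le\alpha$ and $\beta_d\le\beta$. The choice $\lambda=2(\alpha+\sqrt\beta)$ gives $\alpha/\lambda+\beta/\lambda^2\le1/2$. If $\lambda\le1/2$, then $Q_d=\lambda^{I+1-d}$ satisfies Eq.~(\ref{eq:super}) for $2\le d\le I$. It follows that $p\le\lambda^I(\alpha/\lambda+\beta/\lambda^2)\le\lambda^I/2$, which is Eq.~(\ref{eq:scaling}).

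\subsection*{Fluorescence rate and vibrational excitation}

This calculation makes further approximations, on which Eq.~(\ref{eq:main}) does not depend. We keep the three levels $s$, $U$ and $L$ of one cooling cycle, take a harmonic well, and treat both drives as incoherent.

Let $n$ be the total number of vibrational quanta. The carrier exchanges $s$ and $U$ at rate $c$. The sidebands take $(s,n)$ to $(U,n-1)$ at rate $\kappa n$, and $(U,n)$ to $(s,n+1)$ at rate $\kappa(n+3)$. The level $U$ scatters at rate $\gamma_0$, so the fluorescence rate is $R=\gamma_0P_U$, where $P_\ell$ denotes a population. A scattering event ends in $s$ with probability $1/3$ and in $L$ with probability $f$. For $u=0$, the pair $(\gamma_0,f)$ equals $(6.3\times10^4\ps,\,0.45)$ for $M>0$ and $(6.7\times10^4\ps,\,0.02)$ for $M<0$.

Each photon adds on average $\xi=2E_{\rm rec}/\hbar\omega=0.056$ quanta, where $E_{\rm rec}$ is the recoil energy. If the recoil is shared equally among the axes, the mean square change of $n$ is $\xi(1+2n/3)$ to first order in $\xi$.

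Define $y=n$ in $s$, and $y=n+1$ in $U$ and $L$. The sidebands and the microwaves conserve $y$. Let $x_\ell$ be the contribution of level $\ell$ to $\langle y\rangle$. Stationarity of $\langle n\rangle$, $\langle y\rangle$, $P_L$, $x_L$ and $\langle y^2\rangle$ gives, in this order,
\begin{align}
\kappa(x_s-x_U-2P_U)&=\xi R,\\
c(P_s-P_U)&=(\tfrac13-\xi)R,\\
\mu(P_L-P_U)&=fR,\\
\mu(x_L-x_U)&=f(\gamma_0x_U+\xi R),\\
2\gamma_0(1-4\xi)x_U&=6c(x_s-x_U)\nonumber\\
&\quad+3c(P_s+P_U)+(1-\xi)R.
\end{align}
The last equation uses the mean change of $y^2$ in one scattering event, $[1-\xi-2(1-4\xi)y]/3$.

Take $R=8\times10^3\ps$ and $\kappa=2\times10^3\ps$. For $M>0$ we obtain $c=4.1\times10^3\ps$, $(P_s,P_U,P_L)=(0.67,0.13,0.20)$ and $(x_s,x_U,x_L)=(0.77,0.30,0.47)$. Hence $\langle n\rangle=\sum_\ell x_\ell-P_U-P_L=1.2$. For $M<0$ we obtain $c=3.5\times10^3\ps$ and $\langle n\rangle=1.0$.

We have left out heating by the excited-state potential, which is repulsive and 5.4 times stronger than that of the ground state~\cite{Cheuk}. It makes the scattering amplitude vary as $1/\Delta(\mathbf r)$, and so adds an energy $\hbar^2\langle|\nabla\Delta/\Delta|^2\rangle/2m$ per photon. This is $(3.2\,\omega/\Delta)^2(2n+3)$ quanta, or about $10\,\%$ of $\xi$ for $|\Delta|=2\pi\times30$\,MHz.

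An atom of the undriven component stays mostly in $s$, where it scatters the opposite comb at a rate $R_s<90\ps$ by Eq.~(\ref{eq:k1}). One third of these events take it to $d=1$. Let $c_0$ be the residual carrier rate due to its Raman beams. Balancing the flows into and out of $d=1$ gives $(R-R_s)/3\simeq R_s/3+c_0+\xi R$, so that
\begin{equation}
R\simeq\frac{2R_s+3c_0}{1-3\xi}.
\end{equation}
This component needs only weak cooling. For $c_0\le20\ps$ it emits fewer than 300 photons per second.

\end{document}
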